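\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\half}{\tfrac12}

\title{The complete $L$-function for $\mathrm{Sp}(2n)\times\mathrm{GL}(k)$ via non-unique models}
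\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and Yan constructed New Way integrals that represent the partial $L$-function for $\Sp_{2n}\times\GL_k$, with $n$ even, up to an undetermined factor from the bad places. We determine the contribution of the ramified and archimedean places, for all $n$ and $k$. The integral of every good section is an entire multiple of the complete $L$-function. For $k\ge2$ a single such integral is equal to the complete $L$-function, and the cusp form and the theta series may be prescribed. We also prove that, although the model is not unique, the local integrals satisfy at every place a functional equation whose factor is a scalar, namely the tensor product $\gamma$-factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following a procedure of Ginzburg and Soudry \cite{GS20}, Jin and Yan \cite{JY} extracted from the generalized doubling integral of \cite{CFGK19} a family of Rankin--Selberg integrals that unfold to a non-unique model. We begin by recalling them. Let $F$ be a number field and $\psi$ a nontrivial character of $F\backslash\A$, and write $[A]=A(F)\backslash A(\A)$. Let $\pi$ and $\tau$ be irreducible unitary cuspidal automorphic representations of $G=\Sp_{2n}$ and $\GL_k$. A nondegenerate symmetric matrix $T$ over $F$ defines a character $\psi_T$ of the unipotent radical $N$ of the Siegel parabolic subgroup of $G$. We fix any $T$ for which
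\[
\ell_T(\phi)=\int_{[N]}\phi(z)\psi_T(z)\,dz
\]
is not identically zero on $\pi$. Such a $T$ exists by \cite{Li92}. The integral is
\begin{equation}\label{global}
\mathcal Z(\phi,\Phi,f_s)=\int_{[G]}\int_{[V]}\phi(g)\,\theta^\Phi(ug)\,E(ug,f_s)\,\bpsi^{-1}(u)\,du\,dg .
\end{equation}
Here $V\subset\Sp_{2kn}$ is the unipotent radical of a parabolic subgroup with Levi part $\GL_n^{k-1}\times G$, and $\bpsi$ is a character of $[V]$. The theta series $\theta^\Phi$ is attached to $T$ and to $\Phi\in\mathcal S(\Mat_n(\A))$. The Siegel Eisenstein series $E$ on $\Sp_{2kn}$ is induced from a twist of the Speh representation $\Delta(\tau,n)$. If $n$ is odd, both series live on the double cover.

For even $n$, the main theorem of \cite{JY} states that, for suitable data, \eqref{global} equals $L^S(s+\half,\pi\times\tau)\mathcal Z_S$. The factor $\mathcal Z_S$ is meromorphic and can be made holomorphic and nonzero at a given point. The case $k=1$ is due to Piatetski-Shapiro and Rallis \cite{PSR88}, and the case $n=k=2$ to Yan \cite{Yan21}. This theorem does not relate $\mathcal Z_S$ to the missing Euler factors. The usual way to such a relation is a local functional equation derived from multiplicity one, but here the space of local functionals is in general infinite-dimensional.

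Our first goal is to represent the complete $L$-function
\[
L(s,\pi\times\tau)=\prod_vL(s,\pi_v\times\tau_v).
\]
The product is over all places, and the factors are attached to the $\gamma$-factors of \cite{CFK22} as in Section \ref{sec-doubling}. We need a class of sections that does not depend on $\pi$. At an unramified place put
\begin{equation}\label{dv}
d_v(s)=\prod_{j=1}^{n}L(2s+j,\tau_v,\varrho_j)\times
\begin{cases}L(s+\frac{n+1}2,\tau_v\otimes\chi_T)&n\text{ even},\\ 1&n\text{ odd},\end{cases}
\end{equation}
where $\varrho_j=\mathrm{Sym}^2$ for odd $j$, $\varrho_j=\wedge^2$ for even $j$, and $\chi_T=(\,\cdot\,,(-1)^{n/2}\det T)$. Let $f_s^{*,S}=\bigotimes_{v\notin S}d_v(s)f^0_{v,s}$, where $f_{v,s}^0$ is the spherical section. We call a meromorphic section \emph{regular on the right} if, for some $S$, it equals $f_{S,s}\otimes f_s^{*,S}$ with $f_{S,s}$ holomorphic at every point of $\re s\ge0$. We call $f_s$ \emph{good} if both $f_s$ and $M(-s)f_{-s}$ are regular on the right. Here $M$ is the standard global intertwining operator, so the second section belongs to the contragredient $\tilde\tau$.

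\begin{thm}\label{main}
Let $n$ and $k$ be any positive integers.
\begin{enumerate}
\item For all $\phi\in\pi$, all $\Phi$ and all good sections $f_s$, the quotient $\mathcal Z(\phi,\Phi,f_s)/L(s+\half,\pi\times\tau)$ is entire.
\item Let $k\ge2$, and let $\phi\in\pi$ and $\Phi$ be any nonzero decomposable vectors. Then there is a good section $f_s$ such that
\[
\mathcal Z(\phi,\Phi,f_s)=L(s+\half,\pi\times\tau).
\]
For $k=1$ the complete $L$-function is a sum of two integrals of good sections with the given $\phi$.
\end{enumerate}
\end{thm}

Good sections can be multiplied by entire functions. So for $k\geq2$ their integrals are exactly the entire multiples of the complete $L$-function.

Our second goal is the local theory. Let $v$ be any place and $\pi_v$ any irreducible admissible representation of $G(F_v)$. A \emph{$T$-functional} on $\pi_v$ is a continuous linear form $\ell$ such that $\ell\circ\pi_v(z)=\psi_T^{-1}(z)\ell$ for $z\in N(F_v)$ and the functions $\ell(\pi_v(g)\xi)$ have moderate growth. Each $T$-functional gives local integrals $Z(s,\ell,\xi,\Phi,f)$, defined in \eqref{local}.

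\begin{thm}\label{mainlocal}
For each place $v$ there is a nonzero meromorphic function $c_v(s)$ such that the following holds for every $\pi_v$ and every $T$-functional $\ell\neq0$ on it.
\begin{enumerate}
\item The local integrals converge absolutely for $\re s\gg0$ and continue meromorphically to $\C$.
\item With $M_v^*(s)=c_v(s)M_v(s)$, we have
\[
Z(-s,\ell,\xi,\Phi,M^*_v(s)f)=\pi_v(-1)^k\,\gamma(s+\half,\pi_v\times\tau_v,\psi_v)\,Z(s,\ell,\xi,\Phi,f).
\]
\item If $\re s_0\ge0$, the largest order of a pole at $s_0$ of the integrals of holomorphic sections equals the order of the pole of $L(s+\half,\pi_v\times\tau_v)$ at $s_0$.
\end{enumerate}
\end{thm}

The point of (2) is that the same functional $\ell$ occurs on both sides, and that $c_v$ depends on neither $\pi_v$ nor $\ell$. We do not compute $c_v$ in closed form, and Theorem \ref{main} does not involve it.

For $n=k=2$, Yan \cite{Yan21} showed that a pole of the partial $L$-function forces a period of a residue of the Eisenstein series to be nonzero. With the complete $L$-function one obtains an equivalence, which also covers zeros and the central point.

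\begin{cor}\label{periods}
Let $S$ be large enough and $\re s_0\ge0$. For a holomorphic section $f_{S,s}$, write $E(\cdot,f_{S,s}\otimes f_s^{*,S})=\sum_jE_j\,(s-s_0)^j$. Then $\mathrm{ord}_{s=s_0}L(s+\half,\pi\times\tau)$ is the least integer $j$ for which the period
\[
\int_{[G]}\int_{[V]}\phi(g)\theta^\Phi(ug)E_j(ug)\bpsi^{-1}(u)\,du\,dg
\]
is nonzero for some data unramified outside $S$. In particular this integer does not depend on $T$.
\end{cor}

We now describe the proof. Ginzburg and Soudry, and then Jin and Yan, pass from the doubling integral to \eqref{global} by a global root exchange followed by a Fourier--Jacobi descent. We carry out both steps locally and show that neither loses information: the root exchange is invertible, and the descent is surjective already on an open orbit that detects all poles. Hence the New Way integrals of any one functional have the same poles as the doubling integrals (Theorem \ref{comparison}). A global argument shows that the descent commutes with the intertwining operators, which gives the functional equation.

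It remains to know the poles of the doubling integrals in $\re s\ge0$. For $k=1$ they were found by Yamana \cite{Yam14}. For general $k$, Cai, Friedberg and Kaplan \cite{CFK24} showed under certain local assumptions that the poles of the $L$-factor are attained. We include a proof of what we need. Its lower bound adapts an induction of Jacquet \cite{Jac79}, and its upper bound continues from the tempered representations, in the spirit of Beuzart-Plessis \cite{BP18}. The factor \eqref{dv} agrees with that of \cite{Yan21} for $n=k=2$, but differs in general from the factors printed in \cite{JY}. We therefore prove the basic identity and the unramified computation independently.

Section \ref{sec-prelim} contains preliminaries and Section \ref{sec-comp} the local comparison. In Section \ref{sec-statement} we state the remaining ingredients and deduce Theorem \ref{main}. These ingredients are proved in Sections \ref{sec-basic}--\ref{sec-ram}, and the local functional equation is proved in Section \ref{sec-basic}.

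\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
Local statements are made over $F_S=\prod_{v\in S}F_v$ for a finite set $S$, possibly a single place. Representations are smooth, and are Casselman--Wallach representations at infinity. Tensor products are completed. Topological notions refer to the Fr\'echet spaces of vectors of a fixed level, and sections have a level independent of $s$. Induction is normalized and $\nu=|\det|$. At a finite place, a \emph{polynomial} section is one with coefficients in $\C[q^{\pm s}]$.

A family $B_s$ of continuous linear maps is \emph{meromorphic} if near each $s_0$ some $(s-s_0)^mB_s$ is holomorphic. The least such $m\in\mathbb Z$ is denoted by $o_{s_0}(B)$, and the corresponding value at $s_0$ is the \emph{leading coefficient}. We use the same notation for functions.

Let $W=X\oplus Y$ be a polarized symplectic space of dimension $2n$, and $G=\Sp(W)$. For $|i|<k$ let $W_i=X_i\oplus Y_i$ be a copy of $W$, with elements $w_i$. Put
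\[
\mathbb V=W\perp\bigoplus_{|i|<k}W_i,\qquad\langle w_i,w'_j\rangle=-(-1)^i\delta_{i+j,0}\langle w,w'\rangle,\qquad\mathbf H=\Sp(\mathbb V)=\Sp_{4kn}.
\]
We give $W_i$ degree $i$ and $W$ degree $0$, and write $X_{>0}=\bigoplus_{i>0}X_i$, and so on. An element $g\in G$ acts on $W$ only. We write $g'$ for its simultaneous action on all the $W_i$, and $G'$, $N'$ for the resulting copies of $G$, $N$.

We identify $\mathfrak{sp}(\mathbb V)$ with $\mathrm{Sym}^2\mathbb V$, where $xy$ acts by $w\mapsto\langle x,w\rangle y+\langle y,w\rangle x$. For subspaces $A,B\subset\mathbb V$, the span of the products is denoted by $AB$. The bracket of two products is the sum of their single contractions. Thus $N=\exp XX$ and $\bar N=\exp YY$. We view $T$ as a linear form on $XX$, so that $\psi_T=\psi\circ T\circ\log$, and we write $m(a)\in G$ for the Levi element defined by $a\in\GL(X)$.

Define $\partial\in\mathfrak{sp}(\mathbb V)$ by $\partial W=0$ and $\partial w_i=w_{i-1}$, with $w_{-k}=0$. Put
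\[
\beta(A)=\half\tr(\partial A)+T(A_{00}),\qquad\bpsi(\exp A)=\psi(\beta(A)),
\]
where $A_{00}$ is the component of $A$ in $X_0X_0\cong XX$. The form $\beta$ is supported on the blocks $X_iY_{1-i}$ and $X_0X_0$. We use the following subgroups of $\mathbf H$.
\begin{itemize}
\item $U$ is the unipotent group whose Lie algebra $\mathfrak u$ is the part of positive degree.
\item $H=\Sp(\mathbb W)=\Sp_{2kn}$, where $\mathbb W=Y_{>0}\oplus W\oplus X_{<0}$, and $V=U\cap H$.
\item $R_1$ is the unipotent radical of the stabilizer of the flag $X_{k-1}\subset X_{\ge k-2}\subset\dots\subset X_{\ge0}$. The subgroup $R$ is obtained by omitting the block $X_0\mathbb W$, and $C=\exp X_0Y_{>0}$.
\end{itemize}
The function $\bpsi$ is a character on each of $U,V,R,C$. We also need the Lagrangian $\mathbb L=X\oplus X_{<0}$ of $\mathbb W$, with stabilizer $P_{\mathbb L}\subset H$, and three Lagrangians of $\mathbb V$:
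\[
\cL_0=\mathbb L\oplus Y_{\le0},\qquad\cL=\{w+w_0:w\in W\}\oplus W_{<0},\qquad\cL^\vee=W_{>0}\oplus X_0\oplus Y .
\]
Let $\mathbf P$ and $P_{\cL}$ be the stabilizers of the first two. Both of these Lagrangians are transversal to $\cL^\vee$. For a subgroup $A$ put $A^-=A\cap\exp(\cL^\vee\cL^\vee)$. For dual bases of $X$ and $Y$, the element $\delta=\exp\sum_jx_0^{(j)}y^{(j)}$ satisfies $\delta\cL=\cL_0$.

A place is \emph{unramified} if it is finite and odd, $\tau_v$ and $\psi_v$ are unramified, and $T$ is unimodular there.

\subsection{Theta series}\label{sec-theta}
The group $R_1/R$ is the symplectic space $X_0\otimes\mathbb W$. Let $\Omega$ be the Weil representation of $R_1\rtimes\widetilde H$ on which $R$ acts by $\bpsi$. We realize it on the functions $\Psi$ on $R_1$ that are left $(R,\bpsi)$-equivariant, left $\exp(X_0\mathbb L)$-invariant, and Schwartz on $X_0(Y\oplus Y_{>0})$. For $p\in\widetilde P_{\mathbb L}$ we have
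\[
\Omega(p)\Psi(1)=\gamma_T(p)|\det\nolimits_{\mathbb L}p|^{n/2}\Psi(1).
\]
The character $\gamma_T$ equals $\chi_T\circ\det$ for even $n$ and is genuine for odd $n$.

The space $\omega$ of $(C,\bpsi)$-coinvariants of $\Omega$ is a representation of $V\rtimes\widetilde G$. The partial Fourier transform
\[
\jmath\Psi(x)=\int_C\Psi(cx)\bpsi^{-1}(c)\,dc,\qquad x\in\exp X_0Y\cong\Mat_n,
\]
identifies it with $\mathcal S(\Mat_n)$, and $\delta$ corresponds to $1_n$.

For $k\ge2$, the character $\bpsi|_C$ is the commutator pairing with a nondegenerate tensor $t\in X_0X_{-1}$. The group $V$ acts trivially on the untwisted $C$-coinvariants. So $u\in V$ acts on $\omega$ through its commutator with $\exp t$, and this maps $V$ onto the Heisenberg group of $X_0\otimes W$. Thus $\omega$ is irreducible under $V$. Up to a rational change of coordinates, it is the representation $\omega_\psi\circ\alpha_T$ of \cite{JY}.

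Globally, let $\Theta^\Psi$ and $\theta^\Phi$ be the theta series of $\Omega$ and $\omega$. Unfolding the sum over $C(F)$ gives
\begin{equation}\label{thetaC}
\int_{[C]}\Theta^\Psi(cug)\bpsi^{-1}(c)\,dc=\theta^{\jmath\Psi}(ug).
\end{equation}

\subsection{Representations of $(k,c)$ type}
Write $\Delta_c$ for $\Delta(\tau,c)$ or its local components. The exponents of $\tau_v$ lie in $(-\half,\half)$. We use the following facts.
\begin{enumerate}
\item[(S1)] Up to scalars, $\Delta_c$ has a unique $(k,c)$ functional $\lambda$. It transforms under the diagonal $\GL_c$ by $\omega_\tau\circ\det$ \cite[Theorem 4, Lemma 12]{CFGK23}. The functions $g\mapsto\lambda(g\eta)$ have moderate growth, because they are local factors of Fourier coefficients of automorphic forms (see also \cite{Kap26}).
\item[(S2)] Let $v$ be finite. Grade $F_v^{kc}$, and let $\partial_0$ be an endomorphism of degree $-1$ with $\partial_0^k\ne0$. Then $\Delta_c$ has no nonzero functional that transforms by $\exp A\mapsto\psi(\tr\,\partial_0A)$ under the unipotent group of positive degree. This follows from \cite[Theorem 4]{CFGK23} and \cite[Theorem A]{GGS17}. The corresponding global Fourier coefficients therefore vanish.
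\item[(S3)] At an archimedean place, $\Delta_c$ is a quotient of a representation induced from a character of the parabolic subgroup of type $(c^k)$ \cite[proof of Theorem 4]{CFGK23}.
\item[(S4)] For $0<m<c$, the constant term along the parabolic subgroup of type $(km,k(c-m))$ is a Levi-equivariant surjection
\[
\pr:\Delta_c\longrightarrow\Delta_m\nu^{(k-1)(c-m)/2}\otimes\Delta_{c-m}\nu^{-(k-1)m/2},
\]
and it is a tensor product of local surjections. See \cite{MW89} and \cite[\S3.2]{CFGK23}. At infinity, surjectivity holds because the target is a simple module over the Schwartz algebra \cite{BK14}.
\end{enumerate}
We let $\GL(\cL_0)$ act on $\Delta_{2n}$, and take $\pr$ with respect to $\mathbb L\subset\cL_0$. Let $\lambda'$ and $\lambda''$ be the $(k,n)$ functionals on the two factors, attached to the chains $X\to X_{-1}\to\dots\to X_{1-k}$ and $Y_0\to\dots\to Y_{1-k}$. At unramified places all these maps are normalized on the spherical vectors, and integral points have volume one.

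\subsection{Eisenstein series}\label{sec-eis}
Put
\[
\mathbf I(s)=\Ind_{\mathbf P}^{\mathbf H}(\Delta_{2n}\nu^s),\qquad I(s)=\Ind_{\widetilde P_{\mathbb L}}^{\widetilde H}(\gamma_T^{-1}\Delta_n\nu^s).
\]
Denote their Eisenstein series by $\mathbf E$ and $E$, and their standard intertwining operators by $\mathbf M(s)$ and $M(s)$. These operators replace $(s,\tau)$ by $(-s,\tilde\tau)$. The series are meromorphic, and
\[
\mathbf E(\mathbf M(s)\ff)=\mathbf E(\ff),\qquad E(M(s)f)=E(f),\qquad M(-s)M(s)=1 .
\]
See \cite{MW95}, and \cite{Lap08} for smooth sections. For smooth sections on the double cover, continuation and continuity also follow from the linear case by \eqref{ER} below.

Let $S$ contain all places that are not unramified. Define $M_S^\dagger(s)$ by
\[
M(s)(f_S\otimes f_s^{*,S})=M_S^\dagger(s)f_S\otimes f_{-s}^{*,S}.
\]
On $\re s=0$ the operator $M(s)$ is unitary and the two normalizing factors are complex conjugates. Hence $M^\dagger_S$ has no pole on this line. By the theorem of Weierstrass, for every holomorphic $f_S$ there is then an entire function $h$, with no zero in $\re s\geq0$, such that $hf_S\otimes f^{*,S}$ is good. Since $d_v$ has no zero or pole in $\re s\ge0$, the set $S$ in the definition of a good section may always be enlarged.

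\subsection{Two lemmas on equivariant functionals}
The first lemma is the usual root exchange. Let $\mathfrak a=\mathfrak c\oplus\mathfrak x\oplus\mathfrak y$ be the Lie algebra of a unipotent group, and $\beta$ a linear form vanishing on $\mathfrak x+\mathfrak y$. We call this an \emph{exchange datum} if $[\mathfrak a,\mathfrak a]\subset\mathfrak c$, the form $\beta([\cdot,\cdot])$ has radical $\mathfrak c$, and $\mathfrak x,\mathfrak y$ are isotropic. The groups $D=\exp(\mathfrak c+\mathfrak y)$ and $D'=\exp(\mathfrak c+\mathfrak x)$ then carry the character $\psi\circ\beta\circ\log$.

\begin{lem}\label{exchange}
On a smooth representation of moderate growth, the formulas
\[
B(\eta)=\int_{\mathfrak y}B'(e^y\eta)\,dy,\qquad B'(\eta)=\int_{\mathfrak x}B(e^x\eta)\,dx
\]
define inverse bijections between the $D'$-equivariant and the $D$-equivariant functionals. They preserve moderate growth, meromorphic families and the numbers $o_{s_0}$. The adelic formulas relate the Fourier coefficients of an automorphic form along $[D']$ and $[D]$.
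\end{lem}

\begin{proof}
We have $B'(e^ye^x\eta)=\psi(\beta[y,x])B'(e^y\eta)$. At infinity, multiplying the first integrand by a polynomial in $y$ therefore amounts to differentiating $\eta$. At a finite place its support is bounded in terms of the level of $\eta$, and the bound for $g\eta$ is polynomial in $\|g\|$. So the integrand is a Schwartz function, locally uniformly in holomorphic families. The same applies to the second integrand, and the two maps are inverse by Fourier inversion. The global statement is \cite[Lemma 7.1]{GRS11}.
\end{proof}

For a spherical vector and a unimodular pairing, the integrands are supported on the integral points, so $B(\eta)=B'(\eta)$.

We identify $\mathbf P\backslash\mathbf H$ with the variety of Lagrangians by $h\mapsto h^{-1}\cL_0$. Define the open sets
\[
O_U=\{L:L\cap W_{>0}=0\},\qquad O_R=\{L:L\cap X_{\ge0}=0\}.
\]

\begin{lem}\label{open}
Let $A$ be $U$ or $R$. A continuous $(A,\bpsi)$-equivariant functional on $\mathbf I(s)$ that vanishes on the sections compactly supported in $O_A$ is zero. At a finite place, every polynomial section is congruent to one supported in $O_A$, modulo the span of the sections $a\ff-\bpsi(a)\ff$ with $a\in A$ and $\ff$ polynomial.
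\end{lem}

\begin{proof}
We may treat one place at a time. For $A=U$, double the grading of $\mathbb V$ and put $\partial_A=\partial$. For $A=R$, give $X_i$ and $Y_{-i}$ the degrees $\pm(2i+1)$ for $i\ge0$, and give $\mathbb W$ degree $0$. Let $\partial_A$ vanish on $\mathbb W$ and be the chain
\[
X_{k-1}\to\dots\to X_0\to Y_0\to\dots\to Y_{1-k},
\]
whose middle arrow is the isomorphism determined by $T$. In both cases $A$ is the group of degree $\ge2$, its character is $\psi(\half\tr\,\partial_A\,\cdot)$, and $\partial_A^k$ is injective on the positive part $\mathbb V_{>0}$.

Let $L\notin O_A$, so that $L\cap\mathbb V_{>0}\ne0$. The group of degree $\geq1$ preserves $(A,\bpsi)$. By the Bruhat decomposition it moves $L$, or any isotropic flag ending in $L$, to a graded one. So we may assume that these are graded.

Let the place be finite. If $\partial_AL\not\subset L$, then $\bpsi$ is nontrivial on the intersection of $A$ with the unipotent radical of the stabilizer of $L$. Otherwise the stabilizer of $L$ in $A$ maps onto $\exp\mathfrak{gl}(L)_{\ge2}$, with the character defined by $\partial_A|_L$, and $\partial_A^k|_L\neq0$. For $A=U$ the coinvariants of $\Delta_{2n}$ vanish by (S2). For $A=R$, first expand along the abelian group $\Hom(L_0,L_1)$, and then give $L_0$ the degree $-1$. This adds to $\partial_A|_L$ a map $L_1\to L_0$, and the $k$-th power remains nonzero. So (S2) applies again. By the localization principle \cite[\S6]{BZ76}, the sections over the complement of $O_A$ have no coinvariants, and the same holds with coefficients in $\C[q^{\pm s}]$. This proves both assertions.

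Let the place be archimedean. By (S3) the functional lifts to a distribution with values in a line bundle on the variety of isotropic flags with $k$ steps of dimension $2n$. It is supported over the complement of $O_A$. If $\bpsi$ were trivial on the stabilizer in $A$ of a graded flag ending in $L$, then $\partial_A$ would lie in the nilradical of that flag. This would give $\partial_A^kL=0$, which is false. So $\bpsi$ is nontrivial on the stabilizer of every point over the complement. Stratify this set into finitely many $A$-stable smooth pieces on which the stabilizers have constant dimension. The stabilizers act unipotently on the fibres and on the normal spaces. Hence the transversal symbol of an equivariant distribution along each piece vanishes, which is the unipotent incompatibility criterion of \cite[\S2]{JSZ11}. The distribution is therefore zero.
\end{proof}

\section{Comparison with the generalized doubling method}\label{sec-comp}

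\subsection{The generalized doubling construction}\label{sec-doubling}
Let $P_{\cL}$ act on $\Delta_{2n}$ through conjugation by $\delta$. A functional $\lambda_1\neq0$ that transforms by $\bpsi$ under $U\cap P_{\cL}$ is a $(k,2n)$ functional. For $\re s\gg0$ put
\[
\mu_0(\ff)=\int_{U^-}\lambda_1(\ff(\delta u))\bpsi^{-1}(u)\,du,\qquad\ZZ_\pi(s,\ff)=\int_G\mu_0(g\ff)\pi(g)\,dg .
\]
The matrix coefficients of $\ZZ_\pi$ are the generalized doubling integrals. By (S1), $\mu_0$ is invariant under the elements $gg'$. Therefore
\begin{equation}\label{GG}
\ZZ_\pi(s,g_1'g_2\ff)=\pi(g_1)\ZZ_\pi(s,\ff)\pi(g_2)^{-1}.
\end{equation}
We write $\mathbf E^A$ for the Fourier coefficient of $\mathbf E$ along $([A],\bpsi)$.

\begin{thm}[\cite{CFGK19}, {\cite[Theorem 1]{GS20}}, \cite{CFK22}]\label{doubling}\leavevmode
\begin{enumerate}
\item Globally, $\int_{[G]}\phi(g)\mathbf E^U(g_1'g,\ff)\,dg=(\ZZ_\pi(s,\ff)\phi)(g_1)$, and $\ZZ_\pi=\bigotimes_v\ZZ_{\pi_v}$.
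\item For unramified data, $\ZZ_{\pi_v}(s,\ff^0)$ multiplies the spherical vector by $L(s+\half,\pi_v\times\tau_v)/\mathbf d_v(s)$, where
\[
\mathbf d_v(s)=L(s+n+\half,\tau_v)\prod_{j=1}^{2n}L(2s+j,\tau_v,\varrho_j).
\]
\item At every place the integrals continue meromorphically, and the continuation is continuous in the data. At a finite place, the integrals of polynomial sections span a fractional ideal of $\C[q^{\pm s}]$.
\item For a meromorphic multiple $\mathbf M_v^*$ of $\mathbf M_v$ that does not depend on $\pi_v$,
\[
\ZZ_{\pi_v}(-s,\mathbf M^*_v(s)\ff)=\pi_v(-1)^k\gamma(s+\half,\pi_v\times\tau_v,\psi_v)\ZZ_{\pi_v}(s,\ff).
\]
\item The $\gamma$-factors are multiplicative, with Rankin--Selberg factors for the general linear blocks and $\gamma(s,\tau_v,\psi_v)$ for $\Sp_0$. They are unchanged under $\pi_v\mapsto\tilde\pi_v$, and are the Artin factors at infinity. They satisfy $\gamma(s,\pi_v\times\tau_v,\psi_v)\gamma(1-s,\pi_v\times\tilde\tau_v,\psi_v^{-1})=1$ and
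\[
L^S(s,\pi\times\tau)=\prod_{v\in S}\gamma(s,\pi_v\times\tau_v,\psi_v)\,L^S(1-s,\pi\times\tilde\tau).
\]
\end{enumerate}
\end{thm}

By \eqref{GG}, derivatives of the two vectors in a matrix coefficient can be moved onto $\ff$. So $\ZZ_{\pi_v}$ is a meromorphic family of maps into $\pi_v\otimes\tilde\pi_v$.

We define the local $L$-factors from the $\gamma$-factors, omitting the index $v$. By the Langlands classification, $\pi$ is the unique irreducible subrepresentation of
\begin{equation}\label{Langlands}
\sigma_1\nu^{\alpha_1}\times\dots\times\sigma_r\nu^{\alpha_r}\rtimes\pi_0,\qquad\alpha_1<\dots<\alpha_r<0,
\end{equation}
with $\sigma_i$ and $\pi_0$ tempered. Put
\begin{equation}\label{Ldef}
L(s,\pi\times\tau)=L(s,\pi_0\times\tau)\prod_iL(s+\alpha_i,\sigma_i\times\tau)L(s-\alpha_i,\tilde\sigma_i\times\tau).
\end{equation}
At infinity, $L(s,\pi_0\times\tau)$ is the Artin factor. At a finite place, $L(s,\pi_0\times\tau)^{-1}$ is the rational function of $q^{-s}$ with constant term $1$ whose divisor is the part of the divisor of $\gamma(s,\pi_0\times\tau,\psi)$ in $\re s<\half$.

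In both cases $L(s,\pi_0\times\tau)$ has no zero or pole in $\re s\ge\half$. By (5) and complex conjugation, $|\gamma(s,\pi_0\times\tau,\psi)|=1$ on $\re s=\half$. It follows that
\[
\gamma(s,\pi\times\tau,\psi)=\epsilon(s)L(1-s,\pi\times\tilde\tau)/L(s,\pi\times\tau),
\]
where $\epsilon$ is entire and has no zeros. So the complete $L$-function satisfies the usual functional equation.

Whenever $\gamma(s,\pi_0\times\tau,\psi)$ is the Artin factor given by a tempered parameter of $\pi_0$, this definition gives the Artin $L$-factor. This holds at archimedean places and for unramified $\pi$. Granting the classification of \cite{Art13}, it holds at all places (compare the introduction of \cite{CFK24}). Our proofs do not use that classification.

\subsection{Root exchange}
For $1\le r\le k-1$ put
\[
\mathfrak x_r=\bigoplus_{j=0}^{k-1-r}X_{j+1}X_{-j-r},\qquad\mathfrak y_r=\bigoplus_{j=0}^{k-1-r}Y_{j+r}Y_{-j}.
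\]
Both spaces commute with $G$. Let $\mathfrak d_1$ be the Lie algebra of $UN'$. Obtain $\mathfrak c_r$ from $\mathfrak d_r$ by omitting the blocks of $\mathfrak y_r$, and put $\mathfrak d_{r+1}=\mathfrak c_r\oplus\mathfrak x_r$ and $D_r=\exp\mathfrak d_r$. Listing the blocks shows that
\[
D_1=UN',\qquad D_k=RCV .
\]
The group $G$ normalizes each pair $(D_r,\bpsi)$. The element $x\tilde x\in XX$ corresponds to $-\sum_i(-1)^ix_i\tilde x_{-i}$ in the Lie algebra $\mathfrak n'$ of $N'$. Hence $\bpsi(z')=\psi_T^{-1}(z)$.

\begin{lem}\label{data}
Each triple $(\mathfrak c_r,\mathfrak x_r,\mathfrak y_r)$ is an exchange datum, with a unimodular pairing at odd places. Let $\mathfrak p$ be the Lie algebra of $P_{\cL}$, and obtain $\mathfrak y_r'$ from $\mathfrak y_r$ by replacing each $y_0$ by $y_0+y$. Then $(\mathfrak c_r\cap\mathfrak p,\mathfrak x_r,\mathfrak y'_r)$ is an exchange datum in $\mathfrak p$. Moreover, $\lambda_k=(\lambda'\otimes\lambda'')\circ\pr$ transforms by $\bpsi$ under $D_k\cap P_{\cL}$.
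\end{lem}

\begin{proof}
The space $\mathfrak a_r=\mathfrak d_r+\mathfrak x_r$ is the sum of the blocks
\begin{gather*}
X_iY_j\ \ (i+j>0),\qquad W_{>0}W,\qquad X_0X_0,\\
X_iX_j\ \ (i>0,\ i+j\ge1-r),\qquad Y_iY_j\ \ (i,j>0\text{ or }i+j\ge r).
\end{gather*}
Give $X_j$ the weight $j+r-\half$ for $j\geq0$, give $Y_j$ the weight $j$ for $j>0$, give their duals the opposite weights, and give $W$ weight $0$. All the listed blocks have positive weight, so $\mathfrak a_r$ consists of nilpotent elements.

A bracket with a block $X_iY_j$ raises one index. It lies in $\mathfrak c_r$ and is killed by $\beta$, because $X_0X_j$ does not occur in the list for $j<0$. The other brackets with $W_{>0}W$ lie in $W_{>0}W+W_{>0}W_{>0}$, which has the same two properties.

There remain the contractions of $X_iX_j$ with $Y_{-j}Y_l$, which lie in $X_iY_l$. If $-j,l>0$, then $i>0$ and the degree is at least $2$. Otherwise the degree is at least $1$. It equals $1$ only when the second block is in $\mathfrak y_r$ and the first has degree $1-r$. The blocks $X_iX_j$ of that degree span $\mathfrak x_r$ if $r\geq2$, and $\mathfrak x_1\oplus\mathfrak n'$ if $r=1$. Since $\mathfrak n'$ commutes with $\partial$, it pairs trivially with $\mathfrak y_1$. Finally, the $j$-th block of $\mathfrak y_r$ pairs perfectly with the $j$-th block of $\mathfrak x_r$, and otherwise only with the $(j-1)$-st. This proves the first assertion. The second follows because $\mathfrak p=\cL\mathbb V$ contains $\mathfrak x_r$ and $\mathfrak y_r'$, and $Y_rW\subset\mathfrak c_r$.

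For the last assertion, give all the $X$'s weight $1$ and all the $Y$'s weight $-1$. Then $\cL=\cL^+\oplus\cL^-$, where $\delta\cL^+=\mathbb L$ and $\delta\cL^-=Y_{\le0}$, and $\mathfrak d_k\cap\mathfrak p$ is graded.
\begin{itemize}
\item Its part of weight $-2$ is zero, because $Y_{>0}\oplus Y$ injects into $\mathbb V/\cL$.
\item Its part of weight $2$ acts through $\Hom(\cL^-,\cL^+)$ and has no component in $X_0X_0$. So it fixes $\lambda_k$ and is killed by $\beta$.
\item Its part of weight $0$ lies in $\mathfrak u$ and preserves $\cL^\pm$. On it $\bpsi$ is the product of the two $(k,n)$ characters.\qedhere
\end{itemize}
\end{proof}

Starting from $\lambda_k$, Lemma \ref{exchange} gives nonzero functionals $\lambda_r$ of moderate growth that transform by $\bpsi$ under $D_r\cap P_{\cL}$. We use the resulting $\lambda_1$ in the definition of $\mu_0$. For a $T$-functional $\ell$ on $\pi$, a vector $\xi\in\pi$ and $1\le r\le k$, put
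\[
\mu_r(\ff)=\int_{D_r\cap P_{\cL}\backslash D_r}\lambda_r(\ff(\delta x))\bpsi^{-1}(x)\,dx,\qquad B_r(s,\ff)=\int_{N\backslash G}\ell(\pi(g)\xi)\mu_r(g\ff)\,dg .
\]

\begin{lem}\label{Br}
These multiple integrals converge absolutely for $\re s\gg0$. The functionals $\mu_r,\mu_{r+1}$ correspond under Lemma \ref{exchange}, and so do $B_r,B_{r+1}$. Moreover,
\[
B_1(s,\ff)=\ell(\ZZ_\pi(s,\ff)\xi).
\]
\end{lem}

\begin{proof}
Let $e$ be the Pl\"ucker vector of $\cL$. Moderate growth gives
\[
|\lambda_r(\ff(\delta h))|\ll\|h\|^A\|h^{-1}e\|^{-\re s},
\]
with $A$ independent of $s$. The same bound holds for the integral of absolute values that expresses $\lambda_r$ through $\lambda_{r+1}$. By Lemma \ref{data}, all the groups $D_r$ give the same orbit of $e$. So each $B_r$ is an integral over the orbit $UGe\cong U^-\times G$. This orbit is closed: the component of lowest degree of $gue$ is $ge$, whose coordinates are the minors of $g$, and orbits of unipotent groups are closed. Hence $\|h^{-1}e\|$ dominates a positive power of the norm on the domain of integration, and this gives the convergence.

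By integration in stages, both $\mu_r(\ff)$ and $\int_{\mathfrak y_r}\mu_{r+1}(e^y\ff)\,dy$ equal
\[
\int_{\exp(\mathfrak c_r\cap\mathfrak p)\backslash D_r}\lambda_{r+1}(\ff(\delta x))\bpsi^{-1}(x)\,dx .
\]
Since $\mathfrak y_r$ commutes with $G$, the same relation holds between $B_r$ and $B_{r+1}$. Finally, the invariance of $\mu_0$ under $zz'$ gives $\mu_1(\ff)=\int_N\mu_0(z\ff)\psi_T^{-1}(z)\,dz$. This shows that every $\mu_r$ transforms by $\psi_T$ under $N$, so that $B_r$ is well defined. It also gives the formula for $B_1$.
\end{proof}

\subsection{The descent and the local integrals}
For $\ff\in\mathbf I(s)$ with $\re s\gg0$, and $x\in R_1H$, put
\[
\Lambda\ff(x)=\int_{R^-}(1\otimes\lambda'')\pr\,\ff(rx)\,\bpsi^{-1}(r)\,dr\ \in\Delta_n .
\]
This function transforms on the left by $\bpsi$ under $R$, trivially under $\exp X_0\mathbb L$, and by $\Delta_n\nu^{t}$ under $P_{\mathbb L}$. The exponent is
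\[
t=(s+kn+\half)+\tfrac{(k-1)n}2-(k-1)n=s+\tfrac{kn+1}2+\tfrac n2 .
\]
The three terms come from $\mathbf I(s)$, from (S4), and from the measure on $R^-$. As in Lemma \ref{exchange}, the function is Schwartz on $X_0(Y\oplus Y_{>0})$. So $\Lambda$ is an $R_1H$-map from $\mathbf I(s)$ to $\Omega\otimes I(s)$, where $\Psi\otimes f$ is viewed as the function $rh\mapsto\Omega(rh)\Psi(1)f(h)$.

The set $O_R$ is a single orbit of $R_1H$. Let $\mathbf I^\circ$ be the space of Schwartz sections on it, extended by zero. We identify these spaces for different $s$ by restriction to $R_1K_H$, where $K_H$ is a maximal compact subgroup of $H$. Each element of $\mathbf I^\circ$ then defines a holomorphic section of $\mathbf I(s)$. On $\mathbf I^\circ$, the map $\Lambda$ is integration of Schwartz sections along the $R$-orbits, composed with the surjection $(1\otimes\lambda'')\pr$. Hence
\begin{equation}\label{onto}
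\Lambda:\mathbf I^\circ\to\Omega\otimes I(s)\quad\text{is continuous, surjective and independent of }s .
\end{equation}

The local New Way integral is
\begin{equation}\label{local}
Z(s,\ell,\xi,\Phi,f)=\int_{N\backslash G}\int_{V^-}\ell(\pi(g)\xi)\,\omega(ug)\Phi(1_n)\,\lambda'(f_s(ug))\,du\,dg .
\end{equation}

\begin{thm}\label{comparison}
Let $\pi$ be an irreducible representation of $G(F_S)$, let $\ell\ne0$ be a $T$-functional on it, and let $\xi\ne0$. Neither $\ell$ nor $\xi$ need be decomposable. Then \eqref{local} converges absolutely for $\re s\gg0$ and extends to a meromorphic family $Z$ of forms on $\omega\otimes I(s)$. For every $s_0\in\C$,
\[
o_{s_0}(Z)=\sum_{v\in S}o_{s_0}(\ZZ_{\pi_v}).
\]
If $k\ge2$, this equality remains true when any $\Phi\neq0$ is fixed.
\end{thm}

\begin{proof}
The group $D_k^-=R^-CV^-$ has Lie algebra $W_{>0}\cL^\vee\oplus X_0X_0$. It acts freely on the orbit $D_k\cL=UN'\cL$ and has the same dimension. So it is a set of representatives for $D_k\cap P_{\cL}\backslash D_k$. It commutes with $\delta$, and $\bpsi$ is trivial on $V^-$. Thus
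\[
\mu_k(\ff)=\int_{V^-}\int_C\lambda'(\Lambda\ff(c\delta u))\bpsi^{-1}(c)\,dc\,du .
\]
The inner integral is the map $\jmath$. Therefore, for all $\ff$ and $\re s\gg0$,
\begin{equation}\label{BZ}
B_k(s,\ff)=Z\bigl(s,\ell,\xi,(\jmath\otimes1)\Lambda\ff\bigr).
\end{equation}

By Lemma \ref{Br} and Theorem \ref{doubling}, the families $B_r$ are meromorphic and all have the same $o_{s_0}$. The leading coefficient of $\ZZ_\pi$ is a nonzero $G'\times G$-map into the irreducible representation $\pi\otimes\tilde\pi$, so its image is dense. Hence $o_{s_0}(B_1)=\sum_vo_{s_0}(\ZZ_{\pi_v})$.

The leading coefficient of $B_k$ is $(R,\bpsi)$-equivariant. By Lemma \ref{open}, restricting $B_k$ to $\mathbf I^\circ$ does not change $o_{s_0}$. Now \eqref{onto}, \eqref{BZ} and the open mapping theorem give the convergence, the continuation and the value of $o_{s_0}(Z)$.

Finally, the leading coefficient of $Z$ is $(V,\bpsi)$-equivariant. Its kernel in $\omega$ is a proper closed $V$-stable subspace, and so is zero when $k\ge2$.
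\end{proof}

\section{The global zeta integral and statement of theorems}\label{sec-statement}

Let $S$ be a finite set of places outside which the places and the data $\pi,\phi,\Phi$ are unramified. Write $\phi=\xi\otimes\xi^{0,S}$, and let $\ell=\ell_T(\,\cdot\otimes\xi^{0,S})$. This is a $T$-functional on $\pi_S$, and it is nonzero when $S$ is large enough. The following three statements are proved in Sections \ref{sec-basic}, \ref{sec-unr} and \ref{sec-ram} respectively.

\begin{prop}\label{basic}
With a constant $c\ne0$ that depends only on the normalizations,
\[
\mathcal Z(\phi,\Phi,f_{S,s}\otimes f_s^{*,S})=c\,L^S(s+\half,\pi\times\tau)\,Z(s,\ell,\xi,\Phi_S,f_S).
\]
\end{prop}

\begin{prop}\label{unramified}
At an unramified place, $\Lambda\ff^0=\dfrac{d_v(s)}{\mathbf d_v(s)}\,\Psi^0\otimes f^0$. Here $\Psi^0$ is the characteristic function of the standard lattice.
\end{prop}

\begin{prop}\label{poles}
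For every place $v$, every irreducible $\pi_v$, and $\re s_0\ge0$,
\[
o_{s_0}(\ZZ_{\pi_v})=o_{s_0}\bigl(L(s+\half,\pi_v\times\tau_v)\bigr).
\]
\end{prop}

Theorem \ref{comparison} and Proposition \ref{poles} give parts (1) and (3) of Theorem \ref{mainlocal}. Together with Proposition \ref{basic} they give Corollary \ref{periods}, since the rapid decay of $\phi$ allows us to integrate the Laurent series term by term.

\begin{proof}[Proof of Theorem \ref{main}]
Write $Q(f)=\mathcal Z(\phi,\Phi,f_s)/L(s+\half,\pi\times\tau)$. If $f$ is regular on the right, then $Q(f)$ is holomorphic in $\re s\ge0$, by the results just quoted. By the functional equations of $E$ and $L$, the function $Q(f)(-s)$ differs from the quotient attached to $M(-s)f_{-s}$ and $\tilde\tau$ by an entire function without zeros. This proves (1).

For (2), let $k\ge2$ and fix $S$ with $\ell\ne0$. We first show that sections of a single level suffice to make $Q(f)$ nonzero at any given point.

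Choose vectors $\xi_v'$ at the finite places $v\in S$ such that $\ell'=\ell(\,\cdot\otimes\bigotimes\xi'_v)$ is nonzero on $\pi_\infty$. Let $z_v(s)$ generate the fractional ideal in Theorem \ref{doubling}(3). The Hecke algebra acts on $\pi_v$ by all smooth operators of finite rank. So by \eqref{GG} there is a polynomial section $\ff_v$ with
\[
\ZZ_{\pi_v}(s,\ff_v)\xi_v=z_v(s)\xi_v' .
\]
At $v$ the root exchanges are finite sums that do not depend on $s$ or on $g\in G(F_v)$. By Lemma \ref{open}, there is therefore a polynomial section $\ff'_v$ supported in $O_R$ with $\mu_k(g\ff_v')=\mu_1(g\ff_v)$ for all $g$.

Write $(\jmath\otimes1)\Lambda\ff_v'=\sum_i\Phi_i\otimes f_i$. Each $\Phi_i$ is a linear combination of $V$-translates of $\Phi_v$. So this sum has the same image as a single tensor $\Phi_v\otimes f_v$ in the $(V,\bpsi)$-coinvariants, with $f_v$ polynomial. For these sections,
\[
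Z\Bigl(s,\ell,\xi,\Phi_S,f_\infty\otimes\bigotimes_vf_v\Bigr)=\prod_vz_v(s)\cdot Z(s,\ell',\xi_\infty,\Phi_\infty,f_\infty).
\]
Let $\re s_0\ge0$. By Theorem \ref{comparison} and Proposition \ref{poles}, some holomorphic $f_\infty$ gives $Q(f)(s_0)\ne0$. Multiplying by the function $h$ of Section \ref{sec-eis}, we may assume that $f$ is good. For $\re s_0<0$, apply this construction to $\tilde\tau$ at $-s_0$, and then apply the intertwining operator. All the sections so obtained have a common level $K_0$.

Let $\mathcal G$ be the space of good sections $f_S\otimes f^{*,S}$ of level $K_0$. The poles of $f_S$ are bounded by the polar divisor of $M_S^\dagger(-s)$ at this level. So $\mathcal G$ is a Fr\'echet space, and each map $f\mapsto Q(f)(s_0)$ is a nonzero continuous linear form on it.

Choose $f_1\in\mathcal G$ with $Q(f_1)\not\equiv0$. This function has countably many zeros. By Baire's theorem there is $f_2\in\mathcal G$ such that $Q(f_2)$ vanishes at none of them. Two entire functions without a common zero generate the unit ideal, so $h_1Q(f_1)+h_2Q(f_2)=1$ for some entire $h_1,h_2$. The section $h_1f_1+h_2f_2$ is the required one.

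For $k=1$ we keep the sums $\sum_i\Phi_i\otimes f_i$, and apply Baire's theorem to the pairs $(\Phi,f)$ of a fixed level. This is possible because the zero set of a nonzero continuous bilinear form is nowhere dense. The last step then gives a sum of two integrals.
\end{proof}

\section{The basic identity and the functional equation}\label{sec-basic}

Let $\mathcal E$ be the map from the adelic space $\Omega\otimes I(s)$ to functions on $[R_1H]$ given by summation over $(R\exp(X_0\mathbb L)P_{\mathbb L})(F)\backslash(R_1H)(F)$. Thus $\mathcal E(\Psi\otimes f)=\Theta^\Psi E(f)$. It is injective for $\re s\gg0$. Indeed, integration against theta series over $[R_1]$ reduces this to the injectivity of $E$, and a section is the leading part of the constant term of its Eisenstein series.

The next lemma is the descent identity of \cite[Lemma 2]{GS20} and \cite[\S3.2]{JY}.

\begin{lem}\label{descent}
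For $\re s\gg0$ we have $\mathbf E^R(\ff)=\mathcal E(\Lambda\ff)$ on $(R_1H)(\A)$.
\end{lem}

\begin{proof}
Split the sum defining $\mathbf E$ into $R(F)$-orbits of rational Lagrangians $L$. Each term has an inner integral over the stabilizer of $L$ in $R$, which is an equivariant functional on $\Delta_{2n}$. If $L\notin O_R$, it vanishes by the proof of Lemma \ref{open} at any finite place.

The orbits in $O_R(F)$ are indexed by the cosets in the definition of $\mathcal E$. For $L=\cL_0$, the inner integral is the $(k,n)$ coefficient in $\GL(Y_{\le0})$, combined with integration over $[\Hom(Y_{<0},\mathbb L)]$. Expand it along $[\Hom(Y_0,\mathbb L)]$. A nontrivial character corresponds to a chain $\mathbb L\to Y_0\to\dots\to Y_{1-k}$ whose $k$-th power is nonzero, so it contributes zero by (S2). The trivial character gives $(1\otimes\lambda'')\pr$. The remaining integration is over $R^-(\A)$, as in the definition of $\Lambda$.
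\end{proof}

By \eqref{onto}, given $\Psi_S$ and a standard section $f_S$, there is $\ff_S\in\mathbf I^\circ$ with $\Lambda\ff_S=\Psi_S\otimes f_S$. Put
\[
\ff=\ff_S\otimes\bigotimes_{v\notin S}\mathbf d_v(s)\ff_v^0,\qquad f=f_S\otimes f^{*,S},\qquad\Psi=\Psi_S\otimes\Psi^{0,S}.
\]
Lemma \ref{descent} and Proposition \ref{unramified} give
\begin{equation}\label{ER}
\mathbf E^R(\ff)=\Theta^\Psi E(f),
\end{equation}
first for $\re s\gg0$ and then for all $s$.

\begin{proof}[Proof of Proposition \ref{basic}]
We may assume that $f_S$ is standard. With $\ff$ as above outside $S$, consider the functionals
\[
\mathcal B_r(\ff_S)=\int_{[G]}\phi(g)\mathbf E^{D_r}(g,\ff)\,dg,\qquad1\le r\le k .
\]
They are related by the adelic root exchanges. The spaces $\mathfrak x_r,\mathfrak y_r$ commute with $G$, and $\ff$ is spherical outside $S$. So the exchanges reduce to those over $F_S$.

By Theorem \ref{doubling}(1),(2) and Lemma \ref{Br}, we have $\mathcal B_1=c\,L^S(s+\half,\pi\times\tau)B_1$. Hence also $\mathcal B_k=c\,L^S(s+\half,\pi\times\tau)B_k$. Now take $\ff_S$ as in \eqref{ER}, with $\jmath\Psi_S=\Phi_S$. Since $D_k=RCV$, equations \eqref{ER} and \eqref{thetaC} show that $\mathcal B_k(\ff_S)=\mathcal Z(\phi,\Phi,f)$. Equation \eqref{BZ} identifies $B_k(s,\ff_S)$ with the local integral.
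\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlocal}(2)]
Take $S$ containing $v$, and take decomposable data in \eqref{ER}. Let $\re s\ll0$, with $s$ outside a countable set. Lemma \ref{descent} applies to $\mathbf M(s)\ff$. The functional equations of the two Eisenstein series give
\[
\mathcal E(\Lambda\mathbf M(s)\ff)=\mathbf E^R(\mathbf M(s)\ff)=\mathbf E^R(\ff)=\Theta^\Psi E(f)=\mathcal E(\Psi\otimes M(s)f).
\]
Hence $\Lambda\mathbf M(s)\ff=\Psi\otimes M(s)f$. Both sides are tensor products over the places. Fixing nonzero data away from $v$, we obtain
\[
\Lambda\mathbf M_v^*(s)\ff_v=c_v(s)\,\Psi_v\otimes M_v(s)f_v
\]
whenever $\ff_v\in\mathbf I^\circ$ and $\Lambda\ff_v=\Psi_v\otimes f_v$. The scalar $c_v(s)\ne0$ is defined without reference to any representation of $G$.

Now let $\pi_v$ and $\ell$ be arbitrary. By Lemma \ref{Br}, the family $B_1$ satisfies the functional equation of Theorem \ref{doubling}(4). The operator $\mathbf M_v^*$ commutes with $\mathbf H(F_v)$, and hence with the root exchanges. So $B_k$ satisfies the same equation. By \eqref{BZ}, with $\Phi=\jmath\Psi_v$,
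\begin{align*}
c_v(s)Z(-s,\ell,\xi,\Phi,M_v(s)f_v)&=B_k(-s,\mathbf M_v^*(s)\ff_v)\\
&=\pi_v(-1)^k\gamma(s+\half,\pi_v\times\tau_v,\psi_v)Z(s,\ell,\xi,\Phi,f_v).
\end{align*}
Applied to one nonzero integral, this shows that $c_v$ agrees with a meromorphic function. The identity then holds for all $s$ by continuation.
\end{proof}

\section{The unramified computation}\label{sec-unr}

We prove Proposition \ref{unramified}, omitting the index $v$. The vector $\Lambda\ff^0$ is fixed by the integral points of $R_1H$. So it equals $p(s)\Psi^0\otimes f^0$ for a scalar $p(s)$. Put $\mathbb L^\vee=Y\oplus Y_{>0}$. Then
\[
p(s)=\int_{X_{>0}\mathbb L^\vee}\mathcal W(e^x)\,dx,\qquad\text{where}\quad\mathcal W(h)=\int_{X_{\ge0}X_{\ge0}}\lambda_k(\ff^0(e^zh))\psi(-\beta(z))\,dz .
\]
Let $H'=\Sp(X_{\ge0}\oplus Y_{\le0})$. The function $\mathcal W$ is left invariant under $\exp(\mathbb L\mathbb L^\perp)$, and it transforms by $\bpsi$ under $R\cap H'$.

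\begin{lem}
We have $p(s)=\mathcal W(1)$.
\end{lem}

\begin{proof}
Write $x=\sum_{i\ge1}x_i$ with $x_i\in X_i\mathbb L^\vee$, and suppose that $x_i=0$ for $i<j$. For integral $y\in Y_{1-j}\mathbb L$ we have $\mathrm{Ad}(e^x)y=y+[x,y]$, with $[x,y]\in X_{\ge j}Y_{1-j}$. Hence
\[
\mathcal W(e^x)=\mathcal W(e^xe^y)=\psi(\beta[x_j,y])\mathcal W(e^x).
\]
The pairing of $x_j$ with $y$ is unimodular. So $\mathcal W(e^x)=0$ unless $x_j$ is integral, and in that case $x_j$ can be removed. Now use induction on $j$.
\end{proof}

By (S4), the function $(\lambda'\otimes1)\pr\,\ff^0$ on $H'$ is the spherical vector of the representation induced from $\Delta_n\nu^{s+n/2}$. Let $b_1,\dots,b_k$ be the Satake parameters of $\tau$, and put $t_i=b_iq^{-s-n/2}$. This representation of $H'$ is induced from the character $\prod_it_i^{\mathrm{val}\det a_i}$ of $\GL_n^k$ \cite[\S2.2]{CFGK23}.

Let $\mathcal J(t)$ be the Jacquet integral over $R\cap H'$ of its spherical vector, and let $\mathcal J_{\GL}(t)$ be the analogous integral for $\GL_{kn}$. The second realizes the $(k,n)$ functional, so
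\begin{equation}\label{JJ}
\mathcal J(t)=\mathcal J_{\GL}(t)\,p(s).
\end{equation}
The relative roots of $\GL_n^k$ give a Weyl group of type $C_k$. The rank one integrals are the Siegel series of a unimodular matrix \cite[\S\S13--14]{Shi97}. For the root $e_i\pm e_j$ this series is
\[
\mathcal J_{\alpha}(t)=\prod_{l=1}^n(1-q^{-l}t_it_j^{\pm1}),
\]
and for the root $2e_i$ it is
\[
\mathcal J_\alpha(t)=(1-q^{-\frac{n+1}2}t_i)\prod_{j=1}^{[n/2]}(1-q^{2j-n-1}t_i^2)\times\begin{cases}(1-\chi_T(\varpi)q^{-1/2}t_i)^{-1}&n\text{ even},\\1&n\text{ odd}.\end{cases}
\]

\begin{lem}
We have $\mathcal J=\prod_{\alpha>0}\mathcal J_\alpha$ and $\mathcal J_{\GL}=\prod_{i<j}\mathcal J_{e_i-e_j}$.
\end{lem}

\begin{proof}
We follow Casselman and Shalika \cite{CS80}. On $X_{\geq0}\oplus Y_{\le0}$ the element $\partial_R$ has Jordan type $((2k)^n)$. It lies in the nilradical of only one flag with steps of dimension $n$, namely its flag of kernels. As in Lemma \ref{open}, only the open orbit contributes to the coinvariants. So the equivariant functional is unique and $\mathcal J$ is a Laurent polynomial. The same holds for $\GL_{kn}$ and for the groups of relative rank one.

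Let $\alpha$ be a simple root. The integral $\mathcal J$ contains the rank one integral for $\alpha$ as an inner integral. By uniqueness in rank one, $\mathcal J/\mathcal J_\alpha$ is invariant under the reflection in $\alpha$. Hence $\mathcal J/\prod_{\alpha>0}\mathcal J_\alpha$ is invariant under the Weyl group, and in particular under $t\mapsto t^{-1}$.

The denominator has no factor in common with its image under this substitution, so the quotient is a Laurent polynomial. In the domain of convergence it is a power series in $t_1/t_2,\dots,t_{k-1}/t_k,t_k$ with constant term $1$. By invariance it equals $1$. For $\mathcal J_{\GL}$, use the longest permutation in place of $t\mapsto t^{-1}$.
\end{proof}

Since $|b_i/b_j|<q$, we have $\mathcal J_{\GL}(t)\neq0$. By \eqref{JJ},
\[
p(s)=\prod_i\mathcal J_{2e_i}(t)\prod_{i<j}\mathcal J_{e_i+e_j}(t).
\]
Substituting $t_i=b_iq^{-s-n/2}$, this is the inverse of $L(s+n+\half,\tau)\prod_{j=n+1}^{2n}L(2s+j,\tau,\varrho_j)$, multiplied by $L(s+\frac{n+1}2,\tau\otimes\chi_T)$ if $n$ is even. Thus $p=d_v/\mathbf d_v$, which proves Proposition \ref{unramified}.

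\section{The ramified and archimedean computation}\label{sec-ram}

We prove Proposition \ref{poles} over an arbitrary completion, again omitting $v$. We call the function $g\mapsto\mu_0(g\ff)$ the \emph{kernel} of $\ff$.

\subsection{Kernels on general linear groups}
For $m\le c$ and $\Xi\in\mathcal S(\Mat_m,\Delta_c)$, put
\[
K_\Xi(a)=|\det a|^{\frac{m-(k-1)c}2}\lambda\bigl(\diag(a,1_{kc-m})\,\Xi(a)\bigr),\qquad a\in\GL_m .
\]
Let $\cK_m$ be the space of these functions, and $\cK_m^\circ$ the subspace given by compactly supported $\Xi$. Both contain $C_c^\infty(\GL_m)$. For an irreducible representation $\sigma$ of $\GL_m$ and $\re s\gg0$, put
\[
J_\sigma(s,\Xi)=\int_{\GL_m}K_\Xi(a)|\det a|^s\sigma(a)\,da .
\]
Integrals of this kind were introduced by Ginzburg \cite{Gin19} and by Kaplan. For $k=1$ they are those of Godement and Jacquet.

\begin{lem}\label{K}\leavevmode
\begin{enumerate}
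\item The spaces $\cK_m$ and $\cK_m^\circ$ do not depend on $c$.
\item Let $m<m'$ and $K\in\cK^\circ_m$. Write the open cell of type $(m,m'-m)$ in $\GL_{m'}$ as $\{u_+\diag(b,b')u_-\}$. For any test function $\varphi$, the function $K(b)|\det b|^{(m'-m)/2}\varphi(u_+,b',u_-)$, extended by zero, lies in $\cK^\circ_{m'}$.
\item There is $\varepsilon>0$ such that each $K\in\cK_m^\circ$ satisfies
\[
|K(\kappa t\kappa')|\ll\prod_j|t_j|^{\frac{m+1-2j}2+\varepsilon}
\]
for $\kappa,\kappa'$ in the maximal compact subgroup and $t=\diag(t_1,\dots,t_m)$ with $|t_1|\le\dots\le|t_m|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In \cite[\S3.2]{CFGK23}, the functional $\lambda$ is obtained from $(\lambda\otimes\lambda)\circ\pr$, for the composition $(m,c-m)$, by a permutation and a sequence of root exchanges. The permutation and the exchanged subgroups commute with $\diag(a,1)$. In each exchange, one functional applied to $\varphi*\eta$ equals the other applied to $\hat\varphi*\eta$, where $\varphi$ is a Schwartz function on one of the two subgroups. By the Dixmier--Malliavin theorem, every $\Xi$ is a finite sum of such convolutions, for either subgroup. So the space of functions does not change. Now (S4) reduces us to $c=m$.

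(2) Let $K=K_\Xi$, and let $\iota(u_+)$ act by $1$ in the first block of size $c$ and by $u_+^{-1}$ in the other blocks. By (S1), we have $\lambda\circ\diag(u_+,1)=\lambda\circ\iota(u_+)$, and $\iota(u_+)$ commutes with the first block. So it suffices to take the function
\[
\varphi(u_+,b',u_-)\,(\iota(u_+)b'u_-)^{-1}\,\Xi(b)
\]
on $\Mat_{m'}$, multiplied by a power of $|\det b'|$.

(3) Take $c=m$. On the support, $|t_m|$ is bounded. By (S1) we can move $\kappa$ and $\kappa'$ into the vector. So we must bound $\lambda(t\eta)$ for $\eta$ in a compact set, where $t$ stands for $\diag(t,1)$.

Let $\bar Q$ be the lower parabolic subgroup of type $(1^m,(k-1)m)$. The operators $\mathrm{Ad}(t^{-1})$ are bounded on its Lie algebra. The group under which $\lambda$ is equivariant, including the diagonal $\GL_m$, has an open orbit through the identity of $\GL_{km}/\bar Q$. Hence averaging $\lambda$ over $\bar Q$ produces a smooth vector of the dual.

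At a finite place, it follows that $\lambda(t\eta)$ is a matrix coefficient. At infinity, write the Dirac measure of $\bar Q$ as a finite sum $\sum\varphi_i*A_i$, where the $A_i$ lie in the enveloping algebra and the $\varphi_i$ are compactly supported and as differentiable as we wish. Then
\[
\lambda(t\eta)=\sum_i(\lambda\circ\varphi_i)\bigl(t\,(\mathrm{Ad}(t^{-1})A_i)\eta\bigr).
\]
In both cases $\lambda(t\eta)$ obeys the bounds for matrix coefficients. At infinity these bounds are continuous in the two vectors \cite{Sun09}.

The Langlands exponents of $\Delta_m$ have absolute value less than $m/2$. So for some $\varepsilon>0$ the bound is $\prod_j|t_j|^{(km+1-2j)/2-m/2+\varepsilon}$. Multiplying by $|\det t|^{(2-k)m/2}$ gives (3).
\end{proof}

\subsection{Sections on the big cell}
Put $\delta(a)=m(a)^{-1}\delta m(a)$. Its logarithm is linear in $a$, so $\delta(a)$ is defined for all $a\in\Mat_n$. The products
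\[
\delta(a)\,u\,z'^{-1}\,\bar z,\qquad a\in\Mat_n,\ u\in U^-,\ z\in N,\ \bar z\in\bar N,
\]
give coordinates on the \emph{big cell}, which is the set of Lagrangians transversal to $\cL^\vee$. The element $m(a)$ acts on $\cL_0$ as $\diag(a,1)$. Moving it to the left across $U^-$ gives the Jacobian $|\det a|^{-2n(k-1)}$. Using the invariance of $\mu_0$ under $zz'$, we find
\begin{equation}\label{kernel}
\mu_0(z\,m(a)\ff)=|\det a|^{s+\frac{n+1}2+\frac{n-2n(k-1)}2}\int_{U^-}\lambda_1\bigl(\diag(a,1)\ff(\delta(a)uz'^{-1})\bigr)\bpsi^{-1}(u)\,du .
\end{equation}
Let $\ff$ be a \emph{product section}, that is, one given in these coordinates by $\Xi(a)\varphi_1(u)\varphi_2(z)\varphi_3(\bar z)$ with test functions $\varphi_i$. Its kernel vanishes outside $N\,m(\GL_n)\bar N$. Up to the constant $\int\varphi_1\bpsi^{-1}$, the kernel is
\begin{equation}\label{product}
z\,m(a)\bar z\longmapsto\varphi_2(z)\varphi_3(\bar z)K_\Xi(a)|\det a|^{s+\frac{n+1}2}.
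\end{equation}
These kernels can approximate the Dirac measure. Hence $o_{s_0}(\ZZ_\pi)\ge0$ for every $s_0$.

\subsection{The upper bound}

\begin{lem}\label{tempered}
If $\pi$ is tempered, then $\ZZ_\pi$ is holomorphic at every point of $\re s\ge0$.
\end{lem}

\begin{proof}
A Lagrangian $L\in O_U$ induces a Lagrangian $\bar L$ of $W_0\oplus W$. Choose a Lagrangian $A\subset W_0$ with $A\cap\bar L=0$, and then a Lagrangian $B\subset W$ transversal to the reduction of $\bar L$ along $A$. Then $L$ is transversal to $W_{>0}\oplus A\oplus B$. So the $G'\times G$-translates of the big cell cover $O_U$.

By Lemma \ref{open} and \eqref{GG}, the leading coefficient of $\ZZ_\pi$ at any point is therefore nonzero on some product section with compactly supported $\Xi$. By \eqref{product}, the doubling integrals of such a section have the form
\[
\int_{\GL_n}\langle\pi(m(a))\xi,\tilde\xi\rangle K(a)|\det a|^{s-\frac{n+1}2}\,da,\qquad K\in\cK_n^\circ .
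\]
Use the Cartan decomposition. Since $\pi$ is tempered, the matrix coefficient is $O(\prod_j|t_j|^{n+1-j-\varepsilon/2})$, and the Cartan density is $O(\prod_j|t_j|^{-(n+1-2j)})$. By Lemma \ref{K}(3), the integrand is $O(|\det t|^{\re s+\varepsilon/2})$ on a bounded set. So the integral converges for $\re s>-\varepsilon/2$.
\end{proof}

\begin{lem}\label{upper}
For every irreducible $\pi$, the family $\ZZ_\pi/L(s+\half,\pi\times\tau)$ is holomorphic at every point of $\re s\ge0$.
\end{lem}

\begin{proof}
Replace each $\alpha_i$ by $\zeta\alpha_i$ in \eqref{Langlands} and \eqref{Ldef}, and call the results $\Pi_\zeta$ and $L_\zeta(s,\tau)$. Fix a standard section $\ff$, and vectors $\xi,\tilde\xi$ in the compact pictures. Choose an entire function $h$ with no zero in $\re s\geq0$, such that $h\,\mathbf M^*\ff$ is holomorphic in $\re s<0$. Put
\[
g(s,\zeta)=h(s)\,\langle\ZZ_{\Pi_\zeta}(s,\ff)\xi,\tilde\xi\rangle\,/\,L_\zeta(s+\half,\tau).
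\]

For imaginary $\zeta$, the representation $\Pi_\zeta$ is a finite sum of tempered representations with the same $\gamma$-factor. By Lemma \ref{tempered}, $g(\cdot,\zeta)$ is holomorphic in $\re s\geq0$. By the functional equation, up to an entire function without zeros it equals
\[
\langle\ZZ_{\Pi_\zeta}(-s,h\,\mathbf M^*\ff)\xi,\tilde\xi\rangle\,/\,L_\zeta(\half-s,\tilde\tau),
\]
which is holomorphic in $\re s<0$. So $g(\cdot,\zeta)$ is entire for imaginary $\zeta$.

We now use the classical argument of Hartogs. For $s_1$ large, $g$ is holomorphic near the set $|s-s_1|\le1$, $|\zeta|\le2$. Write $g=\sum_ja_j(\zeta)(s-s_1)^j$. The functions $u_j=\frac1j\log|a_j|$ are subharmonic and uniformly bounded above. They tend to $-\infty$ at each point of the imaginary diameter.

Bound $u_j(1)$ by the integral of $u_j$ against harmonic measure on the boundary of the half-disc $|\zeta|<2$, $\re\zeta>0$. The diameter has positive measure, so Fatou's lemma gives $u_j(1)\to-\infty$. Thus $g(\cdot,1)$ is entire. This proves the lemma, since every matrix coefficient of $\pi$ is a matrix coefficient of $\Pi_1$.
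\end{proof}

\subsection{The lower bound}

\begin{lem}\label{slice}
For every irreducible $\sigma$, the family $J_\sigma$ is meromorphic, with values in $\sigma\otimes\tilde\sigma$. Let $Q$ be a standard parabolic subgroup of $G$ or of $\GL_{m'}$, with Levi part $\GL_m\times G_0$. Let $\rho$ be irreducible and the image of an absolutely convergent intertwining operator
\[
\Ind_{\bar Q}(\sigma\otimes\rho_0)\to\Ind_Q(\sigma\otimes\rho_0).
\]
Then $o_{s_0}(J_\sigma)\le o_{s_0}(\ZZ_\rho)$ in the first case, and $o_{s_0}(J_\sigma)\le o_{s_0}(J_\rho)$ in the second.
\end{lem}

\begin{proof}
We have $\rho\subset\Ind_Q(\sigma\otimes\rho_0)$ and $\tilde\rho\subset\Ind_{\bar Q}(\tilde\sigma\otimes\tilde\rho_0)$. Let $\mathrm{ev}$ be the continuous map on $\rho\otimes\tilde\rho$ given by evaluation at the identity in both factors. Write the open cell as $\{ul\bar u\}$, with $l$ in the Levi part. For a test function $\mathcal D$ supported in it, the intertwining integral gives
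\[
\mathrm{ev}(\rho(\mathcal D))=\int\mathcal D(ul\bar u)\,\delta_Q^{-1/2}(l)\,(\sigma\otimes\rho_0)(l)\,du\,dl\,d\bar u .
\]

By Lemma \ref{K}(2) and \eqref{product}, the kernels of the family attached to $\rho$ include functions
\[
u\,(b,g_0)\,\bar u\longmapsto K(b)|\det b|^s\delta_Q^{1/2}(b)\,\varphi(u,g_0,\bar u),
\]
where $K\in\cK_m^\circ$ is arbitrary and $\varphi$ approximates the Dirac measure. For $\re s\gg0$ they decay, with any prescribed number of derivatives, faster than any prescribed power of the norm. So the formula applies to them. Its right side is $J_\sigma$ tensored with an operator on $\rho_0$ that is holomorphic in $s$ and can be made nonzero at $s_0$. This gives the inequalities.

For the first assertion, apply this to $G=\Sp_{2m}$ and $\sigma\nu^\zeta$ with $\zeta\ll0$. In this case \eqref{product} allows every Schwartz function $\Xi$, and the section depends continuously on $\Xi$.
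\end{proof}

As for $\ZZ_\pi$, we have $o_{s_0}(J_\sigma)\ge0$ for every $s_0$.

\begin{lem}\label{gamma}
For every $s_0\in\C$, we have $o_{s_0}(J_\sigma)\ge\mathrm{ord}_{s=s_0}\gamma(s+\half,\sigma\times\tau,\psi)$.
\end{lem}

\begin{proof}
Take $G=\Sp_{2m}$ and $\pi_\zeta=\sigma\nu^\zeta\rtimes1$. For $\zeta$ outside a countable set the following hold:
\begin{itemize}
\item $\pi_\zeta$ is irreducible;
\item $\mathbf M^*$ is holomorphic and invertible at $s_0-\zeta$;
\item in the product formula for $\gamma(s+\half,\pi_\zeta\times\tau,\psi)$, the factors attached to $\tilde\sigma$ and to $\Sp_0$ are finite and nonzero at $s_0-\zeta$.
\end{itemize}
The doubling family for $\tilde\tau$ has $o\geq0$ everywhere. So the functional equation gives
\[
o_{s_0-\zeta}(\ZZ_{\pi_\zeta})\ge\mathrm{ord}_{s=s_0}\gamma(s+\half,\sigma\times\tau,\psi).
\]
It suffices to show that $o_{s_0-\zeta}(\ZZ_{\pi_\zeta})\le o_{s_0}(J_\sigma)$ for uncountably many $\zeta$.

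By \eqref{GG} we may evaluate at the identity. We also pair with a vector of $\tilde\sigma$, which we omit from the notation. For a standard section $\ff$, the Iwasawa decomposition and \eqref{kernel} give
\begin{equation}\label{mult}
\begin{gathered}
(\ZZ_{\pi_\zeta}(s,\ff)\xi)(1)=\int_{K_G}J_\sigma(s+\zeta,\Xi_{s,\kappa})\,\xi(\kappa)\,d\kappa,\\
\Xi_{s,\kappa}(a)=\int_N\int_{U^-}\ff_s(\delta(a)uz'\kappa)\bpsi^{-1}(u)\,du\,dz .
\end{gathered}
\end{equation}
The right side is to be read as one multiple integral. The section depends on $s$ through the factor $\|x\|^{-s}$, where $\|x\|$ is the Pl\"ucker norm of $x=\delta(a)uz'$. This norm dominates $|\det a|^2$ and a positive power of the norm of $(a,u,z)$. So for $\re\zeta\ll0$ the multiple integral converges absolutely when $\re(s+\zeta)>t_0$, with $t_0$ independent of $\zeta$.

Suppose that the place is archimedean. Take a closed disc that has $s_0$ in its interior and meets $\re t>t_0$. Choose a polynomial $b(t)$, vanishing to order exactly $o_{s_0}(J_\sigma)$ at $s_0$, such that $b(t)J_\sigma(t,\cdot)$ is holomorphic on the disc. There it is bounded by a single Schwartz seminorm. When $\re s$ is large enough, $\Xi_{s,\kappa}$ is the limit of its smooth truncations in this seminorm, uniformly in $\kappa$ and locally uniformly in $s$. So for $\re\zeta\ll0$, the product of \eqref{mult} with $b(s+\zeta)$ is holomorphic when $s+\zeta$ lies in the disc. By irreducibility it is enough to use one $\xi\ne0$ and one nonzero vector of $\tilde\sigma$, and the bound on $\re\zeta$ does not depend on $\ff$. This gives the inequality.

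Suppose that the place is finite, and put $x_1=q^{-s}$ and $x_2=q^{-s-\zeta}$. Splitting the integral according to $\|x\|$ expresses \eqref{mult} as a Laurent series $\sum_jA_j(x_2)x_1^j$. Each $A_j$ is a finite sum of matrix coefficients of $J_\sigma$. As a series in $q^{-s}$, \eqref{mult} has coefficients in $\C[q^{\pm\zeta}]$, because $\|x\|\gg|\det a|^2$. It is rational for uncountably many $\zeta$, and so it is a rational function of $(x_1,x_2)$.

Write this function as $P_1/P_2$ in lowest terms, and let $o=o_{s_0}(J_\sigma)$. Each $A_j$ has a pole of order at most $o$ at $x_2=q^{-s_0}$. If $(x_2-q^{-s_0})^{o+1}$ divided $P_2$, the identity $P_1=P_2\sum_jA_jx_1^j$ would show that $x_2-q^{-s_0}$ divides $P_1$. So the pole along this line has order at most $o$. The data span a space of countable dimension, so the inequality holds for $\zeta$ outside a countable set.
\end{proof}

\begin{lem}\label{GLlower}
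For every irreducible $\sigma$ and every $s_0$, we have $o_{s_0}(J_\sigma)\ge o_{s_0}\bigl(L(s+\half,\sigma\times\tau)\bigr)$.
\end{lem}

\begin{proof}
Let $\sigma$ be the unique irreducible subrepresentation of $\sigma_1\nu^{\alpha_1}\times\dots\times\sigma_r\nu^{\alpha_r}$, with the $\sigma_i$ tempered and $\alpha_1<\dots<\alpha_r$. We use induction on $r$.

Suppose first that $L(s+\half+\alpha_r,\sigma_r\times\tau)$ is holomorphic at $s_0$. For $r=1$ there is nothing to prove. For $r>1$, let $\sigma'$ be attached to the first $r-1$ factors. Then $\sigma$ is the image of the convergent intertwining operator for $\sigma'\otimes\sigma_r\nu^{\alpha_r}$. So Lemma \ref{slice} and the induction hypothesis apply.

Otherwise $\re s_0+\alpha_r<0$, and hence $\re s_0+\alpha_i<0$ for all $i$. Then $L(\half-s,\tilde\sigma\times\tilde\tau)$ is holomorphic at $s_0$. So the zero of the $\gamma$-factor has the same order as the pole of $L(s+\half,\sigma\times\tau)$, and Lemma \ref{gamma} applies.
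\end{proof}

\begin{proof}[Proof of Proposition \ref{poles}]
Lemma \ref{upper} gives one inequality. If $\pi$ is tempered, the other is $o_{s_0}(\ZZ_\pi)\geq0$. Otherwise write $\pi$ as in \eqref{Langlands}, and let $\sigma$ be the unique irreducible subrepresentation of $\sigma_1\nu^{\alpha_1}\times\dots\times\sigma_r\nu^{\alpha_r}$. By \eqref{Ldef}, the functions $L(s+\half,\pi\times\tau)$ and $L(s+\half,\sigma\times\tau)$ have the same divisor in $\re s\ge0$. The representation $\pi$ is the image of the convergent intertwining operator for $\sigma\otimes\pi_0$. So Lemmas \ref{slice} and \ref{GLlower} give
\[
o_{s_0}(\ZZ_\pi)\ge o_{s_0}(J_\sigma)\ge o_{s_0}\bigl(L(s+\half,\pi\times\tau)\bigr).\qedhere
\]
\end{proof}

\end{document}
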